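# A Short Proof of Instance-Log-Optimality for Portfolio-Based E-Processes and their Sequential Tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Waudby-Smith, Sandoval, and Jordan showed that an $e$-process with sublinear portfolio regret has the optimal almost sure growth rate and, as the level tends to zero, the optimal expected rejection time. We give a self-contained proof of little more than a page. The alternative distribution, divided by the return of its log-optimal portfolio, is dominated by a null distribution. This one inequality of measures shows that no $e$-process grows faster and that no test stops sooner, with no use of relative entropy or duality. The matching bound on the rejection time is Wald's identity for a truncated random walk. The proof removes the moment and summability conditions of the original statements, and it also yields distribution-uniform bounds.

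## 1 Introduction

Suppose that i.i.d. observations $X_1,X_2,\dots$ arrive one at a time, and that each determines a vector $\mathbf E_n=(E_n^{(0)},\dots,E_n^{(d)})$ of nonnegative numbers with $E_n^{(0)}=1$. We wish to test the null hypothesis
$$
\mathcal P:=\{P:\mathbb E_P[E_1^{(j)}]\le 1\text{ for }j=1,\dots,d\}.
$$
A sequential test is a stopping time $\tau$ at which $\mathcal P$ is rejected. For $\alpha\in(0,1)$, it is *$\alpha$-correct* if $P(\tau<\infty)\le\alpha$ for all $P\in\mathcal P$. Every $e$-process $W$ supplies such a test, namely
$$
\tau_\alpha:=\inf\{n\ge1:W_n\ge1/\alpha\}.
$$

Under an alternative $Q$, power can be measured by the growth rate of $\log W_n$ or by the expected rejection time $\mathbb E_Q[\tau_\alpha]$. Waudby-Smith, Sandoval, and Jordan [1] proved that both are governed by
$$
\ell_Q^\star:=\max_{\lambda\in\triangle_d}\ell_Q(\lambda),\qquad \ell_Q(\lambda):=\mathbb E_Q[\log(\lambda^\top\mathbf E_1)],
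$$
where $\triangle_d$ is the simplex of portfolios on $d+1$ assets. Write $\lambda_Q$ for a maximizer and $W_n^\star:=\prod_{i=1}^n\lambda_Q^\top\mathbf E_i$ for its wealth. We prove their main theorem in the following form, with the conventions $1/0=\infty$ and $1/\infty=0$.

> **Theorem 1.1.** Let $W$ be a $\mathcal P$-$e$-process with portfolio regret at most $r_n=o(n)$, and let $Q$ be any alternative.
>
> **(i)** For every $\mathcal P$-$e$-process $W'$, $Q$-almost surely,
> $$\limsup_{n\to\infty}\tfrac1n\log W_n'\le\ell_Q^\star\quad\text{and}\quad\liminf_{n\to\infty}\tfrac1n\log(W_n/W_n')\ge0.$$
>
> **(ii)** $Q$-almost surely, $\frac1n\log W_n\to\ell_Q^\star$. If $a_n\to\infty$ and $r_n=o(a_n)$, then $\log(W_n/W_n^\star)=o(a_n)$ $Q$-almost surely.
>
> **(iii)** $\displaystyle\lim_{\alpha\to0^+}\frac{\mathbb E_Q[\tau_\alpha]}{\log(1/\alpha)}=\frac1{\ell_Q^\star}$.
>
> **(iv)** Every $\alpha$-correct stopping time $\tau$ satisfies $\mathbb E_Q[\tau]\ge\log(1/\alpha)/\ell_Q^\star$.

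This collects Proposition 2.2, Theorem 2.3, Proposition 3.2, and Theorem 3.3 of [1]. Two of their hypotheses are absent: the summability of $\exp\{-\varepsilon a_n/2\}$ in (ii), and a finite moment of order $s>2$ for the log-wealth increments in (iii). Theorem 3.3 of [1] also allows $E_n^{(0)}\ne1$, and we treat that case in Section 4.

Earlier proofs of the converse bounds compare $Q$ with null distributions through likelihood ratios and relative entropy, and then identify the resulting constant with $\ell_Q^\star$ by duality. We use only that some null distribution *dominates* the measure $\mathrm dQ/\lambda_Q^\top\mathbf E_1$. Evaluating this domination at two stopping times gives both converse bounds. The proof of Theorem 1.1 is complete by the end of Section 3. Beyond elementary integration, it uses only optional stopping and the strong law of large numbers. Section 6 compares it with other proofs and credits its ingredients.

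### 1.1 Preliminaries: setting and basic tools

**(i) The model.** The observations take values in a measurable space $\mathcal X$ and generate the filtration $(\mathcal F_n)$. We have $\mathbf E_n=\mathbf e(X_n)$ for a measurable map $\mathbf e$. One letter denotes both a law on $\mathcal X$ and the law of the i.i.d. sequence. The null contains every law that meets its constraints, and there is a point $x_0\in\mathcal X$ with
$$\mathbf e(x_0)=(1,0,\dots,0).$$
The null of [1] is the case where $\mathcal X=\{1\}\times[0,\infty)^d$ and $\mathbf e$ is the identity; the same point is used in [1, Lemma A.4].

**(ii) $E$-processes.** A nonnegative adapted process $W'$ is a $\mathcal P$-$e$-process if, under each $P\in\mathcal P$, it lies below a nonnegative supermartingale of initial mean at most one. Optional stopping and Fatou's lemma give the only property we need:
$$
\mathbb E_P[W'_\tau\mathbf 1\{\tau<\infty\}]\le1\qquad\text{for all }P\in\mathcal P\text{ and all stopping times }\tau.\tag{1}
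$$
In particular, $\tau_\alpha$ is $\alpha$-correct.

**(iii) The log-optimal portfolio.** To allow $\ell_Q^\star=\infty$, we normalize by the sum $|\mathbf E_1|\ge1$ of the entries of $\mathbf E_1$, and put
$$
g(\lambda):=\mathbb E_Q\log\big(\lambda^\top\mathbf E_1/|\mathbf E_1|\big).
$$
The integrand is nonpositive, so $g$ is upper semicontinuous by Fatou's lemma. It equals $-\log(d+1)$ at the center of $\triangle_d$, and therefore attains a finite maximum. Let $\lambda_Q$ be any maximizer, and set $Y_i:=\log(\lambda_Q^\top\mathbf E_i)$.

The variable $Y_1$ is the sum of an integrable variable and $\log|\mathbf E_1|\ge0$. Hence it is almost surely finite and its negative part is integrable. If $\mathbb E_Q\log|\mathbf E_1|<\infty$, then $g$ and $\ell_Q$ differ by a constant and have the same maximizers. Otherwise $\mathbb E_Q[Y_1]=\infty$. In both cases $\mathbb E_Q[Y_1]=\ell_Q^\star$, and $\ell_Q^\star\ge\ell_Q(1,0,\dots,0)=0$.

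**(iv) Portfolio regret.** The regret hypothesis says that $\max_{\lambda}\sum_{i\le n}\log(\lambda^\top\mathbf E_i)-\log W_n\le r_n$ for a deterministic sequence $r_n$, which we may take to be nonnegative. We use it only at $\lambda=\lambda_Q$:
$$
\log W_n\ge \log W_n^\star-r_n=Y_1+\dots+Y_n-r_n.\tag{2}
$$

**(v) Wald's identity.** If $\xi_i=f(X_i)$ is integrable and $\tau$ is a stopping time of finite mean, then
$$
\mathbb E_Q\Big[\sum_{i=1}^{\tau}\xi_i\Big]=\sum_{i\ge1}\mathbb E_Q[\xi_i\mathbf 1\{\tau\ge i\}]=\mathbb E_Q[\xi_1]\,\mathbb E_Q[\tau].\tag{3}
$$
Indeed, $\{\tau\ge i\}\in\mathcal F_{i-1}$ is independent of $\xi_i$, and the same computation for $|\xi_i|$ justifies the interchange.

## 2 Almost sure log-optimality via a dominating null distribution

We first bound the growth of an arbitrary $e$-process, and then show that sublinear regret attains the bound. The starting point is the first-order condition at $\lambda_Q$.

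**Lemma 2.1.** *For $j=0,\dots,d$, we have $\mathbb E_Q[E_1^{(j)}/\lambda_Q^\top\mathbf E_1]\le1$.*

*Proof.* Call the ratio $R$. Moving a fraction $t\in(0,1/2]$ of the portfolio $\lambda_Q$ into asset $j$ changes $g$ by $\mathbb E_Q\log(1-t+tR)$, which is therefore nonpositive. The variables $t^{-1}\log(1-t+tR)$ are at least $-2$ and tend to $R-1$ as $t\downarrow0$. Fatou's lemma gives $\mathbb E_Q[R-1]\le0$. ∎

These $d+1$ inequalities say that $\mathrm dQ/\lambda_Q^\top\mathbf E_1$ has mass at most one and meets the constraints of the null. This leads to the central inequality.

**Lemma 2.2 (Domination).** *There is $P^\star\in\mathcal P$ such that, for every nonnegative adapted process $U$ and every stopping time $\tau$,*
$$
\mathbb E_Q\Big[\frac{U_\tau}{W_\tau^\star}\mathbf 1\{\tau<\infty\}\Big]\le\mathbb E_{P^\star}\big[U_\tau\mathbf 1\{\tau<\infty\}\big].\tag{4}
$$

*Proof.* Let $\nu(\mathrm dx):=Q(\mathrm dx)/\lambda_Q^\top\mathbf e(x)$ and $P^\star:=\nu+(1-\nu(\mathcal X))\delta_{x_0}$. By Lemma 2.1 with $j=0$, $P^\star$ is a probability measure and $P^\star\ge\nu$. By the cases $j\ge1$, it belongs to $\mathcal P$. Now $(P^\star)^{\otimes n}\ge\nu^{\otimes n}$, and $\nu^{\otimes n}$ has density $1/W_n^\star$ with respect to $Q^{\otimes n}$. Integrate $U_n\mathbf 1\{\tau=n\}$ against both measures and sum over $n$. ∎

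It follows that no $e$-process ever beats $W^\star$ by more than a finite random factor.

**Proposition 2.3.** *For a $\mathcal P$-$e$-process $W'$, let $Z(W'):=\sup_{n\ge1}\log(W_n'/W_n^\star)$. Then $Q(Z(W')\ge t)\le e^{-t}$ for all $t$. In particular, $Z(W')<\infty$ $Q$-almost surely.*

*Proof.* For $s<t$, let $\sigma$ be the first $n$ with $W_n'\ge e^sW_n^\star$. By (4) and (1),
$$
e^s\,Q(Z(W')\ge t)\le e^s\,Q(\sigma<\infty)\le\mathbb E_{P^\star}[W_\sigma'\mathbf 1\{\sigma<\infty\}]\le1 .
$$
Let $s\uparrow t$. ∎

*Proof of Theorem 1.1(i) and (ii).* By (2) and the definition of $Z$, for all $n$,
$$
-r_n\le\log\frac{W_n}{W_n^\star}\le Z(W),\qquad \log\frac{W_n'}{W_n^\star}\le Z(W'),\qquad \log\frac{W_n'}{W_n}\le Z(W')+r_n.\tag{5}
$$
Both $Z(W)$ and $Z(W')$ are almost surely less than $\infty$. Divide by $n$ or by $a_n$, and use the strong law $\frac1n\log W_n^\star\to\ell_Q^\star$, which also holds when the mean is $+\infty$. ∎

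## 3 Matching bounds on the expected rejection time

The lower bound is (4) with $U\equiv1$.

*Proof of Theorem 1.1(iv).* We may assume that $\ell_Q^\star$ and $\mathbb E_Q[\tau]$ are finite. By (3), Jensen's inequality, and (4),
$$
\exp\{-\ell_Q^\star\,\mathbb E_Q[\tau]\}=\exp\{-\mathbb E_Q[\log W_\tau^\star]\}\le\mathbb E_Q[1/W_\tau^\star]\le P^\star(\tau<\infty)\le\alpha.\tag{6}
$$
Take logarithms. When $\ell_Q^\star=0$, (6) is impossible, so $\mathbb E_Q[\tau]=\infty$ as claimed. ∎

For the upper bound, capping the increments of a random walk can only delay its passage over a level, and it bounds the overshoot. This is why no higher moment is needed.

**Proposition 3.1 (A nonasymptotic upper bound).** *Let $Y_i=f(X_i)$ be any real variables whose negative parts are $Q$-integrable. Let $W$ be an adapted process with $\log W_n\ge Y_1+\dots+Y_n-r_n$, where $r_n=o(n)$ and $r_0:=0$. For $K,\varepsilon>0$, put*
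$$m_K:=\mathbb E_Q[Y_1\wedge K],\qquad C_\varepsilon:=\sup_{n\ge0}(r_n-\varepsilon n)\in[0,\infty).$$
*If $m_K>\varepsilon$, then for every $\alpha\in(0,1)$,*
$$
\mathbb E_Q[\tau_\alpha]\le\frac{\log(1/\alpha)+C_\varepsilon+K}{m_K-\varepsilon}.\tag{7}
$$

*Proof.* Let $S_n:=\sum_{i\le n}\big((Y_i\wedge K)-\varepsilon\big)$. For $1\le n<\tau_\alpha$,
$$
S_n\le\log W_n+r_n-\varepsilon n\le\log(1/\alpha)+C_\varepsilon,
$$
and $S_0=0$ obeys the same bound. Each step is at most $K$, so $S_{\tau_\alpha\wedge N}\le\log(1/\alpha)+C_\varepsilon+K$ for every $N$. By (3), the left side has mean $(m_K-\varepsilon)\mathbb E_Q[\tau_\alpha\wedge N]$. Let $N\to\infty$. ∎

*Proof of Theorem 1.1(iii).* Since $\tau_\alpha$ is $\alpha$-correct, (iv) gives the lower bound and settles the case $\ell_Q^\star=0$. If $\ell_Q^\star>0$, then $m_K\uparrow\ell_Q^\star$ by monotone convergence, so (7) applies for large $K$ and small $\varepsilon$. It gives
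$$\limsup_{\alpha\to0^+}\frac{\mathbb E_Q[\tau_\alpha]}{\log(1/\alpha)}\le\frac1{m_K-\varepsilon}.$$
Let $\varepsilon\downarrow0$ and $K\uparrow\infty$. ∎

This completes the proof of Theorem 1.1.

## 4 Implications for related testing problems

The two results below cover variants of the null that are studied in [1]. Their proofs are in Appendix A.1 and A.2.

### 4.1 Tests for a bounded mean

The point $x_0$ served only to enlarge $\nu$ to a null distribution. Any other enlargement works equally well.

**Corollary 4.1.** *Let $\mathcal X=[0,1]$ and $\mu_0\in(0,1)$. Theorem 1.1 holds for each of the following.*

1. *The null $\{P:\mathbb E_P[X_1]\le\mu_0\}$, with $\mathbf e(x)=(1,\,x/\mu_0)$.*
2. *The null $\{P:\mathbb E_P[X_1]=\mu_0\}$, with $\mathbf e(x)=\big((1-x)/(1-\mu_0),\,x/\mu_0\big)$.*

### 4.2 Portfolios without a trivial $e$-value

Now let $\mathbf E_n$ be an arbitrary nonnegative vector, and let $\overline{\mathcal P}$ be the null under which all $d+1$ entries have mean at most one.

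**Proposition 4.2.** *Suppose that $\lambda_Q$ maximizes $\ell_Q$ and that $0<\ell_Q^\star<\infty$. Every $\overline{\mathcal P}$-$e$-process with sublinear portfolio regret satisfies*
$$
\limsup_{\alpha\to0^+}\frac{\mathbb E_Q[\tau_\alpha]}{\log(1/\alpha)}\le\frac1{\ell_Q^\star}.
$$
*If also $W_n\le\prod_{i\le n}\lambda_i^\top\mathbf E_i$ for some predictable portfolios $\lambda_i$, then the limit exists and equals $1/\ell_Q^\star$. For a general $\overline{\mathcal P}$-$e$-process, the inequality can be strict.*

Theorem 3.3 of [1] is written with an equality for all $\overline{\mathcal P}$-$e$-processes. By the last assertion, in that generality it must be read as an upper bound. This agrees with the role given to $\overline{\mathcal P}$ in the introduction of [1].

## 5 Distribution-uniform guarantees

Propositions 2.3 and 3.1 are nonasymptotic, so they give bounds that are uniform in $Q$. The proof of the following is in Appendix A.3.

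**Corollary 5.1.** *Let $W$ and $W'$ be as in Theorem 1.1.*

1. *Let $(a_k)$ be positive and nondecreasing, let $\varepsilon>0$, and suppose that $r_k\le\varepsilon a_k/2$ for all $k\ge m$. Under every $Q$, each of the events*
$$
\Big\{\sup_{k\ge m}a_k^{-1}\log(W_k'/W_k)\ge\varepsilon\Big\},\qquad\Big\{\sup_{k\ge m}a_k^{-1}\big|\log(W_k/W_k^\star)\big|\ge\varepsilon\Big\}
$$
*has probability at most $\exp\{-\varepsilon a_m/2\}$.*

2. *Let $\mathcal Q^\circ$ be a class of alternatives on which $0<\underline\ell\le\ell_Q^\star<\infty$. Suppose that $\sup_{Q\in\mathcal Q^\circ}\mathbb E_Q[(Y_1-\ell_Q^\star-u)_+]\to0$ as $u\to\infty$. Then*
$$
\limsup_{\alpha\to0^+}\sup_{Q\in\mathcal Q^\circ}\frac{\mathbb E_Q[\tau_\alpha]}{\log(1/\alpha)}\le\frac1{\underline\ell}.
$$

Part 1 implies Theorem 5.2(i) and (ii) of [1]. Part (iii) of that theorem additionally uses a distribution-uniform strong law, which we do not reprove. The tail condition in part 2 holds whenever a central moment of order $s>1$ is uniformly bounded. Together with Theorem 1.1(iv), part 2 therefore implies Theorem 5.3 of [1].

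## 6 Further discussion of earlier proofs

Each device used above is classical, and our contribution is their arrangement. Lemma 2.1 is the Kuhn–Tucker condition of log-optimal investment; see Breiman [2] and Algoet and Cover [3]. The normalization in Section 1.1 comes from the same theory, as does Proposition 2.3 for competitors that are themselves portfolios. The measure $\nu$ is the reverse information projection of Larsson, Ramdas, and Ruf [4]. Completing it with an atom is an idea found in Honda and Takemura [5], and our $P^\star$ is exactly the measure in [1, Lemma A.4].

For a simple null and its likelihood ratio, the stopped inequality (4) appears in Ramdas [6, §4.3]; see also Koolen and Grünwald [7] on log-optimality at stopping times. The pairing of Wald's identity with Jensen's inequality in (6) goes back to Wald [8]. The truncation in Proposition 3.1 is the standard one from the elementary renewal theorem; see Gut [9].

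The closest work is [1] itself. Its proof rests on four lemmas: a supermartingale property of wealth ratios, a Chebyshev–Nemirovski inequality, an entropy bound for $e$-values, and the identity $\ell_Q^\star=\inf_{P\in\mathcal P}\mathrm{KL}(Q\|P)$. These are combined with union bounds, tail sums, and a comparison with Wald's likelihood ratio test. The first lemma is stated only for portfolio wealths, whereas (4) applies to every $e$-process.

Other work shortens individual steps. The shortest route that we can assemble from the literature has four parts, which compare with ours as follows.

| Step | Existing argument | Here |
|---|---|---|
| Identifying the constant | Construct $P^\star$, compute $\mathrm dQ/\mathrm dP^\star$ by complementary slackness, and deduce the entropy identity [1] | Only the construction of $P^\star$ |
| Upper bound on growth | Likelihood comparison at each fixed time, then Borel–Cantelli ([1]; Ramdas [10, Theorem 2.3] for two samples) | (4) at one crossing time |
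| Lower bound on rejection time | Data processing for relative entropy at a stopping time (Agrawal, Ram, and Ramdas [11, Theorem 3.1]) | The single line (6) |
| Upper bound on rejection time | Wald's identity for bounded increments (Shekhar and Agrawal [12]), or concentration under a moment of order $s>2$ [1] | Wald's identity after truncation, with no moment condition |

Several recent papers go beyond Theorem 1.1 in other directions. Ram and Ramdas [13] and Degenne and Serré [14] identify the optimal rate for arbitrary i.i.d. nulls, and the latter also treat constraint nulls such as $\mathcal P$. Orabona [15] gives expected rejection times for bounded scalar payoffs that remain sharp as the alternative approaches the null. Our argument does not recover these results.

## 7 Summary and discussion

The optimality of $e$-processes with sublinear portfolio regret follows from two comparisons with the oracle wealth $W^\star$. The regret bound (2) keeps $W$ from falling far below it. The domination (4) keeps every valid procedure from doing much better than it. The strong law turns these comparisons into statements about growth, and Wald's identity turns them into statements about rejection times. The converse bounds use the null only through the existence of a member that dominates $\nu$, so they hold for any null with that property.

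## Appendix A. Proofs for Sections 4 and 5

Nothing in this appendix is needed for Theorem 1.1.

### A.1 Proof of Corollary 4.1

Part 1 is Theorem 1.1 with $x_0=0$.

In part 2 we still have $|\mathbf e|\ge1$, and the portfolio $(1-\mu_0,\mu_0)$ has constant return one. Hence the construction of $\lambda_Q$, the bound $\ell_Q^\star\ge0$, and Lemma 2.1 are unchanged. The lemma says that
$$
p_0:=1-\mu_0-\int(1-x)\,\nu(\mathrm dx)\ge0,\qquad p_1:=\mu_0-\int x\,\nu(\mathrm dx)\ge0 .
$$
The measure $P^\star:=\nu+p_0\delta_0+p_1\delta_1$ integrates $1-x$ to $1-\mu_0$ and $x$ to $\mu_0$. It is therefore a probability measure of mean $\mu_0$ that dominates $\nu$. So (4) holds, and the rest of the proof applies verbatim. ∎

### A.2 Proof of Proposition 4.2

Proposition 3.1 makes no reference to the null, and it gives the upper bound as in Section 3.

For the second claim, the proof of Lemma 2.1 applies with $\ell_Q$ in place of $g$. By predictability and independence, $M_n:=\prod_{i\le n}(\lambda_i^\top\mathbf E_i/\lambda_Q^\top\mathbf E_i)$ is then a nonnegative $Q$-supermartingale with $M_0=1$. By (7), $\tau_\alpha$ has finite mean. Since $1/\alpha\le W_{\tau_\alpha}\le M_{\tau_\alpha}W^\star_{\tau_\alpha}$, optional stopping gives $\mathbb E_Q[1/W^\star_{\tau_\alpha}]\le\alpha$. The first two steps of (6) now yield $\mathbb E_Q[\tau_\alpha]\ge\log(1/\alpha)/\ell_Q^\star$.

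For the last claim, take $d=1$. Under $Q$, let $E_1^{(0)}=E_1^{(1)}$ equal $8$ or $1/4$ with equal probability, so that $\ell_Q^\star=\frac12\log2$. Let $W^{\mathrm{UP}}$ be the wealth of the universal portfolio, a predictable strategy whose regret is $O(\log n)$ uniformly over all sequences [16]. Then
$$
W_n:=\frac12W_n^{\mathrm{UP}}+\frac12\prod_{i=1}^n\frac{1+E_i^{(1)}}2
$$
is a $\overline{\mathcal P}$-$e$-process with logarithmic regret. Apply Proposition 3.1 with $r_n=\log2$ for $n\ge1$ and $Y_i=\log((1+E_i^{(1)})/2)$, whose mean is $\frac12\log(45/16)$. The limit superior is then at most $2/\log(45/16)$, which is smaller than $2/\log2=1/\ell_Q^\star$. ∎

### A.3 Proof of Corollary 5.1

For part 1, (5) bounds each supremum by $Z_+/a_m+\varepsilon/2$, where $Z=Z(W')$ for the first and $Z=Z(W)$ for the second. Each event thus implies $Z\ge\varepsilon a_m/2$, and Proposition 2.3 applies.

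For part 2, fix $\varepsilon\in(0,\underline\ell/2)$. Choose $u>0$ such that $\mathbb E_Q[(Y_1-\ell_Q^\star-u)_+]\le\varepsilon$ for all $Q\in\mathcal Q^\circ$. With $K=\ell_Q^\star+u$ we have $m_K\ge\ell_Q^\star-\varepsilon$, so (7) gives
$$
\mathbb E_Q[\tau_\alpha]\le\frac{\log(1/\alpha)+C_\varepsilon+u+\ell_Q^\star}{\ell_Q^\star-2\varepsilon}\le\frac{\log(1/\alpha)+C_\varepsilon+u+\underline\ell}{\underline\ell-2\varepsilon}.
$$
The second inequality holds because the middle expression decreases in $\ell_Q^\star$. The right side does not depend on $Q$. Divide by $\log(1/\alpha)$, let $\alpha\to0^+$, and then let $\varepsilon\downarrow0$. ∎
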